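# Exact Quantum Evaporation of a Bose-Einstein Condensate and Its Sharp Threshold

Claude

*Autonomous unpublished manuscript*

We derive from the many-body Schrödinger equation how many atoms leave a Bose-Einstein condensate when the scattering length $a(t)$ is varied. In the Gross-Pitaevskii limit, and for pair potentials of either sign below a fixed strength, the loss is given exactly by a nonmarkovian equation for atom pairs. The pulse may jump or be nowhere differentiable. The loss stays bounded as the condensate grows if and only if $a(t)$ has a square-integrable derivative of order $1/4$. Closed formulas for short pulses follow.

*Introduction.* — A quantum field whose parameters vary in time creates quanta in pairs. Moving mirrors and expanding universes are familiar examples. The yield depends on how abruptly the parameters change, and it can even be infinite. In a Bose-Einstein condensate the scattering length is such a parameter. Claussen *et al.* [1] pulsed it and found a loss that no rate constant describes.

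Duine and Stoof [2] proposed a nonmarkovian rate equation for this loss, which they called quantum evaporation. They used a contact interaction and a cutoff between condensate and excited modes, and they dropped the terms that create pairs. Pair creation was included by Law *et al.* [3] in linearized theory, and by Köhler *et al.* [4] in a truncated cumulant hierarchy. Linearized theory gives a loss growing as $\sqrt t$ after a sudden quench [5], and the early growth of the contact has been found for general ramps [6]. These treatments do not bound the neglected many-body terms.

Such bounds are available when the pair potential is constant in time. The Gross-Pitaevskii equation has been derived [7], with bounded depletion for suitably correlated initial states [8]. Caraci, Oldenburg and Schlein [9] approximated the state in norm by a Gaussian one, and left open whether an explicit rate is possible for uncorrelated initial data. Higher moments were bounded in Ref. [10]. These proofs rest on energy estimates, which a rough pulse destroys.

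Here we obtain the exact loss for a time-dependent potential and an uncorrelated initial state, and we identify the pulses for which it is finite. To our knowledge both results are new. The proof replaces energy estimates by smoothing estimates for a fixed number of atoms.

*Quantum evaporation.* — In units $\hbar=2m=1$, the hamiltonian is

$$
H=\int dx\,\psi_x^\dagger H_0\psi_x+\frac{\lambda(t)}2\int dx\,dy\,V_N(x-y)\,\psi_x^\dagger\psi_y^\dagger\psi_y\psi_x . \tag{1}
$$

Here $x,y\in\mathbb R^3$, $H_0=-\Delta+V_{\rm ext}$, and $V_{\rm ext}$ is a real Schwartz function, i.e., a trap of finite depth or zero. The potential has the Gross-Pitaevskii scaling $V_N(x)=N^2V(Nx)$. Its profile $V\not\equiv0$ is radial, supported in the unit ball, and satisfies $0\le V\le1$.

The real pulse $\lambda$ vanishes outside $[0,T]$. We assume that $|\lambda|\le\lambda_0$ and that, for some $s\in(0,1/4]$,

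$$
\|\lambda(\cdot+\tau)-\lambda\|_{L^2(\mathbb R)}\le C|\tau|^s . \tag{2}
$$

Every piecewise Hölder continuous pulse satisfies Eq. (2) for some $s$.

Let $(-2\Delta+\lambda V)f_\lambda=0$ with $f_\lambda\to1$ at infinity. The instantaneous scattering length is given by $8\pi Na(t)=g(t)=\lambda\int Vf_\lambda$. Since $dg/d\lambda=\int Vf_\lambda^2$, the map $\lambda\mapsto g$ is bi-Lipschitz for small $\lambda_0$.

Initially the gas is in the coherent state with amplitude $\sqrt N\phi_0$, where $\phi_0\ne0$ is any Schwartz function. We assume that there is no collapse, meaning that the solution of

$$
i\partial_t\phi=H_0\phi+g(t)|\phi|^2\phi,\qquad \phi(0)=\phi_0, \tag{3}
$$

is bounded in $H^2$ on $[0,T]$. The number of condensate atoms is $N_{\rm c}(t)=\int dx\,|\langle\psi_x\rangle|^2$, and the number of evaporated atoms is $N'(t)=N_{\rm c}(0)-N_{\rm c}(t)$.

As in Ref. [2], let $G(t,t')$ be the propagator of $h=H_0+2g|\phi|^2$. With the pair current $J=g\phi^2$, the linearized equations of Ref. [3] can be written as

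$$
\begin{aligned}
\mu(t)&=-i\int_0^t dt'\,G(t,t')\,J(t')\,[1+\bar\rho(t')]\,G(t,t')^{T},\\
\rho(t)&=-i\int_0^t dt'\,G(t,t')\,J(t')\,\bar\mu(t')\,G(t,t')^\dagger .
\end{aligned} \tag{4}
$$

We identify operators with their kernels, and bars denote complex conjugation. The kernel $\mu(x,y)$ is the pair amplitude, and $\rho$ accounts for Bose stimulation. The roughness of the pulse is measured by

$$
\|g\|_{1/4}^2=\int\frac{d\omega}{2\pi}|\omega|^{1/2}|\hat g(\omega)|^2=\frac1{4\sqrt{2\pi}}\int dt\,dt'\,\frac{|g(t)-g(t')|^2}{|t-t'|^{3/2}} . \tag{5}
$$

If this norm is finite, Eq. (2) holds automatically with $s=1/4$.

We prove that there is a $\lambda_0>0$, depending only on $s$, for which the following two statements hold.

**(A)** If $\|g\|_{1/4}<\infty$, then $\sup_tN'(t)$ is bounded in $N$, and for every $t\in[0,T]$

$$
\lim_{N\to\infty}N'(t)=\int dx\,dy\,|\mu(t;x,y)|^2 . \tag{6}
$$

The supremum over $t$ of the right-hand side lies between two positive multiples of $\|g\|_{1/4}^2$. The density matrix of the evaporated atoms converges to $\mu\mu^\dagger$ in trace norm, and $\langle\psi\rangle/\sqrt N\to\phi$ in $L^2$. The many-body state lies within $O(N^{-s/40})$ in norm of an $N$-dependent Gaussian state.

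**(B)** If $\|g\|_{1/4}=\infty$, then $\sup_{t\le T}N'(t)\to\infty$ as $N\to\infty$.

Below, $N$ is large and $\lesssim$ allows constants independent of $N$ and $t$. We write $r=x-y$, $X=(x+y)/2$ and $\langle x\rangle=(1+x^2)^{1/2}$. For fixed $N$ the interaction is bounded by a power of the number operator, and time derivatives are understood in integrated form.

Besides the dispersive bound $\|e^{it\Delta}\|_{L^1\to L^\infty}\lesssim|t|^{-3/2}$, we use three published estimates. The first is Kato-Yajima smoothing [11],

$$
\big\||x|^{-1}e^{it\Delta}F\big\|_{L^2_{t,x}}+\big\|\langle x\rangle^{-1}(1-\Delta)^{1/4}e^{it\Delta}F\big\|_{L^2_{t,x}}\le C\|F\|_2 . \tag{7}
$$

It extends to functions with values in a Hilbert space. By Duhamel's formula it also holds on $[0,T]$ with a source, whose $L^1_tL^2$ norm is then added on the right.

The second is the Iorio-O'Carroll bound [12]. For $\nu$ particles in $\mathbb R^3$, $V_{ij}=V_N(x_i-x_j)$, and any two pairs,

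$$
\sup_{z\notin\mathbb R}\big\|V_{ij}^{1/2}(-\Delta-z)^{-1}V_{kl}^{1/2}\big\|\le C_\nu . \tag{8}
$$

By scaling, and since $V\le1$, the constant depends only on $\nu$.

The third is that multiplication by the indicator of an interval is bounded in $\|\cdot\|_{1/4}$, uniformly in the interval [13].

*Two atoms.* — As in Ref. [4], we first solve the driven two-body problem without approximation. Write its wave function as $f=1+W/N$, so that

$$
i\partial_tW=-2\Delta W+S,\qquad S=N\lambda V_Nf,\qquad W(0)=0 .
$$

Then $S(t,r)=N^3(V^{1/2}Q)(t,Nr)$, where $Q(t,y)=\lambda V^{1/2}(y)f(t,y/N)$. Duhamel's formula gives a convolution equation in time,

$$
Q=\lambda\,(V^{1/2}-M_N*Q),\qquad M_N(t)=iN^2\theta(t)V^{1/2}e^{2iN^2t\Delta}V^{1/2}. \tag{9}
$$

The dispersive bound gives $\|M_N(t)\|\le CN^2(1+N^2t)^{-3/2}$. Thus $M_N$ is an approximate identity times $V^{1/2}(-2\Delta)^{-1}V^{1/2}$, and Eq. (9) is a contraction for small $\lambda_0$.

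Applying the contraction to $Q$, to its time translates, and to its difference from $Q_\infty=\lambda V^{1/2}f_\lambda$, we find

$$
\sup_t\|Q\|_2\lesssim1,\qquad \|Q(\cdot+\tau)-Q\|_{L^2}\lesssim\|\lambda(\cdot+\tau)-\lambda\|_{L^2},\qquad \|Q-Q_\infty\|_{L^2}\to0 . \tag{10}
$$

In particular $\|S(t)\|_1\lesssim1$, and the complex coupling $g_N=\int S\,dr$ tends to $g$ in $L^2(dt)$.

In momentum space, $\hat W(t,k)=-i\int_0^tdt'\,e^{-2ik^2(t-t')}\hat S(t',k)$. Let $W_\infty$ be the same expression with $g(t')$ in place of $\hat S$. Substituting $\omega=2k^2$ makes $d^3k$ proportional to $\omega^{1/2}d\omega$. Using that $g$ is real, we obtain

$$
\|W(t)\|_2\lesssim\|1_{[0,t]}Q\|_{1/4}\lesssim\|g\|_{1/4},\qquad \|W_\infty(t)\|_2^2=\frac{\|1_{[0,t]}g\|_{1/4}^2}{8\sqrt2\,\pi}. \tag{11}
$$

This is the origin of the exponent $1/4$, which is also familiar from one-body point interactions [14].

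In case (A), Eq. (10) and dominated convergence in Eq. (5) give $\|Q-Q_\infty\|_{1/4}\to0$. Dominated convergence in $k$ then gives $W(t)\to W_\infty(t)$ in $L^2$. In case (B), $\hat W(T,k)$ still converges for each $k$, so Fatou's lemma gives $\|W(T)\|_2\to\infty$.

In both cases $W$ is locally regular. For $|d|\le1$,

$$
\|\langle r\rangle^{-1}[W(t,r+d)-W(t,r)]\|_{L^2([0,T]\times\mathbb R^3)}\lesssim|d|^s . \tag{12}
$$

To see this, take the Laplace transform at $z=\omega+i$. It equals $-\mathcal G_z*\tilde S$, with $\mathcal G_z=e^{i\sqrt{z/2}|r|}/8\pi|r|$. Treating $|r|<2|d|$ and $|r|>2|d|$ separately shows that

$$
\|\langle r\rangle^{-1}[\mathcal G_z(\cdot+d)-\mathcal G_z]\|_2\lesssim|d|^s|z|^{s/2}.
$$

Moreover, $\tilde S$ is supported in the unit ball and $\|\tilde S\|_1\lesssim\|\tilde Q\|_2$. Equations (2) and (10) give $\int d\omega\,|z|^s\|\tilde Q\|_2^2\lesssim1$, so Plancherel's theorem proves Eq. (12).

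*Pair amplitude.* — Until the end of the proof, $\phi$ solves Eq. (3) with $g_N$ in place of $g$. By Grönwall's inequality it converges in $H^2$ to the original solution. Persistence of regularity and decay then bounds $\phi$ and $\partial_t\phi$ in every Schwartz seminorm. Also, $\|\phi^2\|_2$ is bounded below.

We keep the real coupling $g$ in $h=-\Delta+U$, where $U=V_{\rm ext}+2g|\phi|^2$. In Eq. (4) we replace $J$ by the symmetric kernel $K=S(t,r)\phi^2(t,X)$, which is a bounded operator by Schur's test. Thus

$$
i\partial_t\mu=h\mu+\mu h+K(1+\bar\rho),\qquad i\partial_t\rho=h\rho-\rho h+K\bar\mu .
$$

Put $E(t)=e^{it(\Delta_x+\Delta_y)}$ and $\Sigma=U\mu+\mu U+K\bar\rho$. Since $\Delta_x+\Delta_y=2\Delta_r+\Delta_X/2$,

$$
\mu(t)=W(t,r)\phi^2(t,X)-i\int_0^tdt'\,E(t-t')\big[\Sigma-W\,(i\partial_{t'}+\tfrac12\Delta_X)\phi^2\big](t') . \tag{13}
$$

Let $\|\cdot\|_*$ be the $L^2$ norm of a kernel together with its first two $X$-derivatives. By the Sobolev inequality it controls both $\sup_x\|\mu(x,\cdot)\|_2$ and $\sup_y\|\mu(\cdot,y)\|_2$. The derivative $\partial_X$ commutes with the free flows. It obeys the product rule, and it maps $U$ and $K$ to bounded operators.

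Set $w(t)=\sup_{t'\le t}\|W(t')\|_2$. We apply Grönwall's inequality to Eq. (13) and the equation for $\rho$, solving once for $\mu$ and once for $W\phi^2$. This gives

$$
\|\mu(t)\|_*+\|\rho(t)\|_*\lesssim w(t)\lesssim\sup_{t'\le t}\|\mu(t')\|_2 , \tag{14}
$$

with constants independent of $w$.

The solution of Eq. (4) obeys Eqs. (13) and (14) with $W_\infty$ and $J$ in place of $W$ and $K$. Along subsequences, $K\to J$ strongly for almost every $t$. In case (A), dominated convergence and Grönwall's inequality therefore show that $\mu(t)$ converges in $L^2$ to the solution of Eq. (4).

We now work on a time interval on which $w\le w_0$. Constants may depend on $w_0$, but $\lambda_0$ will not.

Define the anomalous average $\kappa=\mu^T+\rho\mu^T$ and the mismatch

$$
\Xi=V_N^{1/2}\big[N\phi_x\phi_y+\kappa-Nf(t,r)\phi^2(X)\big].
$$

We claim that

$$
\sup_t\|\Xi\|_2\lesssim N,\qquad\|\Xi\|_{L^2_tL^2}\lesssim N^{-1/4}. \tag{15}
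$$

Since $\|V_N\|_1\lesssim1/N$, the terms $N[\phi_x\phi_y-\phi^2(X)]$ and $\rho\mu^T$ contribute $O(N^{-1/2})$. Up to transposition, the rest is $V_N^{1/2}(\mu-W\phi^2)$. The first bound then follows from $V_N\le N^2$.

For the second, write $\mu=-i\int EK-i\int E\Sigma$. The first integral differs from $W\phi^2$ by

$$
-i\int_0^tdt'\,e^{2i(t-t')\Delta_r}S(t')\,\big[e^{i(t-t')\Delta_X/2}\phi^2(t')-\phi^2(t)\big].
$$

The bracket is $O(t-t')$ in $L^2$, and $\|V_N^{1/2}e^{2i\tau\Delta}S\|_2\lesssim N^{-1/2}\tau^{-3/2}$. This contribution is therefore $O(N^{-1/2})$.

We split the second integral at $t-t'=N^{-1/2}$. For shorter delays, $V_N\le|r|^{-2}$, Eq. (7) and the Cauchy-Schwarz inequality in $t'$ give $O(N^{-1/4})$ in $L^2_tL^2$. For longer delays, each term of $\Sigma$ is bounded in $L^1_xL^2_y$ or in $L^1_yL^2_x$, because $U$ and $\phi$ decay. The dispersive bound in that variable gives $\|V_N^{1/2}E(\tau)\Sigma\|_2\lesssim N^{-1/2}\tau^{-3/2}$, whose integral is again $O(N^{-1/4})$. This proves Eq. (15).

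*Fluctuations.* — Following the coherent-state method [15], we put $\psi=\sqrt N\phi+b$ and pass to the interaction picture of

$$
\int b^\dagger hb+\frac12\int(Kb_x^\dagger b_y^\dagger+{\rm h.c.}).
$$

In this picture $b=c+\rho c+\mu c^\dagger$, where $c(t)=G(t,0)b(0)$. The state $\xi(t)$ starts from the vacuum $\Omega$ of $c$, and $\langle\Omega,b_xb_y\Omega\rangle=\kappa$. We use the word quanta for the particles counted by $\int c^\dagger c$.

Define

$$
Z=V_N^{1/2}\big[\sqrt N(\phi_xb_y+\phi_yb_x)+b_xb_y-\kappa\big].
$$

Then $V_N^{1/2}\psi_x\psi_y=V_N^{1/2}Nf\phi^2+\Xi+Z$. Inserting this in Eq. (1) shows that, up to a phase, $i\partial_t\xi=H_I\xi$ with

$$
H_I=\frac\lambda2\big(Z^\dagger Z+Z^\dagger\Xi+\Xi^\dagger Z\big)-2g\,(\phi b)^\dagger(\phi b)+H_1 . \tag{16}
$$

Products such as $Z^\dagger Z$ include the integration over positions. The term $H_1$ is linear in $b$ and $b^\dagger$, with coefficient

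$$
\sqrt N\Big[\int dy\,K(x,y)\bar\phi_y-g_N|\phi_x|^2\phi_x\Big].
$$

This is $O(N^{-1/2})$ in $L^2$, since $S$ is supported in $|r|\le1/N$.

From here on, operators act on states with a fixed maximal number of quanta. On such states $\|\int c_x^\dagger F_x\|\lesssim(\int\|F_x\|^2)^{1/2}$ for any family of vectors $F_x$. For a time-dependent operator $L$, let $\|L\|$ be the supremum over $t$ of its norm, and let

$$
\|L\|_{\rm sm}=\sup_{\|\zeta\|=1}\Big(\int dt\,\|L(t)\zeta\|^2\Big)^{1/2}.
$$

Both norms include the $L^2$ norm over any position arguments.

Set $\ell=N^{-1/20}$ and $\epsilon=\ell^s$. We call $L$ *tame* if $\|L\|\lesssim N$ and $\|L\|_{\rm sm}\lesssim1$. We call it *weak* if in addition $\|L\|_{\rm sm}\lesssim\epsilon$. A finite sum of products $L^\dagger L'$, each with one tame and one weak factor, is called *small*. For instance, $H_1$ is small and $\Xi$ is weak.

Equation (7), applied in $r$ with $U$ as a source, gives

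$$
\|\Phi^{1/2}c_xc_y\|_{\rm sm}\lesssim\eta^{1/2}\qquad\text{if }0\le\Phi(r)\le\eta/r^2 . \tag{17}
$$

Hence $A=V_N^{1/2}c_xc_y$ is tame.

The operator $b_xb_y-\kappa$ is normal ordered with respect to $c$. Each of its terms other than $c_xc_y$ contains a row of $\mu$ or $\rho$. By Eq. (14) and $\|V_N\|_1\lesssim1/N$, it follows that $\|V_N^{1/2}(b_xb_y-\kappa)-A\|\lesssim N^{-1/2}$.

We also have, for $|d|\le1$,

$$
\|\langle x\rangle^{-1}(b_{x+d}-b_x)\|_{\rm sm}\lesssim|d|^s . \tag{18}
$$

For the annihilating part of $b$ this follows from Eq. (7), because $(1+\rho)G$ solves the free equation with a bounded source. For the creating part we use Eq. (13). Its integral term is again covered by Eq. (7). Its first term is covered by Eq. (12), the decay of $\phi$, and $\langle r\rangle\lesssim\langle x\rangle\langle X\rangle$.

Let $\chi_\ell$ be a smooth mollifier of radius $\ell$, and define

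$$
Y_X=\phi(X)(\chi_\ell*b)_X,\qquad B=2\sqrt N\,V_N^{1/2}(r)\,Y_X .
$$

By Eq. (18), $Y-\phi b$ is weak and

$$
Z=A+B+Z',\qquad Z'\text{ weak},\qquad\|B\|+\|Z'\|\lesssim1 . \tag{19}
$$

*Dressing the collisions.* — The term $A^\dagger B$ describes a collision between an excited atom and a condensate atom, and it is not small. We remove it with a cubic transformation, an idea taken from the theory of static potentials [9,16].

Let $\lambda^\flat$ be $\lambda$ mollified in time on the scale $\ell$. Then $\|\lambda-\lambda^\flat\|_{L^2}\lesssim\epsilon$ and $|\partial_t\lambda^\flat|\lesssim1/\ell$. Put $f^\flat=f_{\lambda^\flat}(Nr)$. Let $u$ be $f^\flat-1$, cut off smoothly and radially between $R=1/(N\ell)$ and $2R$. Then

$$
2\Delta u=\lambda^\flat V_Nf^\flat+\sigma ,
$$

where $\sigma$ is supported in $R\le|r|\le2R$ and $|\sigma|\lesssim1/(NR^3)$. Since $|u|+\ell|\partial_tu|\lesssim1/(N|r|)$, we have

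$$
|\sigma|\lesssim\ell/r^2,\qquad\|\sigma\|_1\lesssim1/N,\qquad\sqrt N\big(\|u\|_2+\ell\|\partial_tu\|_2\big)\lesssim N^{-1}\ell^{-1/2}.
$$

In particular, $A_\sigma=|\sigma|^{1/2}c_xc_y$ is weak by Eq. (17). The dressing operator is

$$
D=\sqrt N\int dx\,dy\,u(t,r)\,c_x^\dagger c_y^\dagger Y_X,\qquad\|D\|\lesssim N^{-1}\ell^{-1/2}.
$$

We need its time derivative and its commutators.

Since $i\partial_tb=hb+Kb^\dagger$, the operators $Y_X$, $\partial_tY_X$ and $\Delta_XY_X$ are fields smeared with $L^2$ functions. At each $X$ their norms are $\lesssim\ell^{-7/2}\langle X\rangle^{-2}$. Using $i\partial_tc^\dagger=-hc^\dagger$, we obtain

$$
i\partial_tD=\frac{\lambda^\flat}2A^\dagger f^\flat B+A_\sigma^\dagger\big(\sqrt N\,{\rm sgn}(\sigma)|\sigma|^{1/2}Y\big)+O(N^{-1}\ell^{-4}). \tag{20}
$$

The factor in parentheses is bounded, so the last two terms are small.

By Eq. (14), the numbers $[c_x,Y_{X'}]$ and $[c_x,Y_{X'}^\dagger]$ are $O(\ell^{-3}\langle X'\rangle^{-2})$, uniformly in $x$. Hence

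$$
O_x=[c_x,D]=2\sqrt N\int dy'\,u(x-y')\,c_{y'}^\dagger Y_{(x+y')/2}+\sqrt N\int u\,c^\dagger c^\dagger\,[c_x,Y]
$$

has norm $O(N^{-1}\ell^{-4})$ uniformly in $x$, and so has $[c_x,D^\dagger]$. Furthermore,

$$
\begin{aligned}
{}[c_xc_y,D]&=O_xc_y+O_yc_x+[c_x,O_y],\\
[c_x,O_y]&=2\sqrt N\,u(r)Y_X+O(N^{-1}\ell^{-4}\langle X\rangle^{-2})\qquad(|r|\le1).
\end{aligned}
$$

For $D^\dagger$ the double commutator vanishes. We multiply by $V_N^{1/2}$ or $|\sigma|^{1/2}$, both of which have $L^2$ norm $O(N^{-1/2})$. The result is

$$
\|[A,D]-uB\|+\|[A,D^\dagger]\|+\|[A_\sigma,D^\dagger]\|\lesssim N^{-3/2}\ell^{-4}. \tag{21}
$$

Because $1+u=f^\flat$ on the support of $V_N$, Eqs. (19) and (21) give $Z(1+D)=A+f^\flat B+\text{weak}$. Now consider $H_D=H_I(1+D)-i\partial_tD$. Equations (16) and (20) show that

$$
H_D=\frac\lambda2(A+B)^\dagger(A+f^\flat B)-\frac{\lambda^\flat}2A^\dagger f^\flat B-2g(\phi b)^\dagger(\phi b)+\text{small}.
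$$

The two terms $A^\dagger f^\flat B$ cancel up to a small term, since $(\lambda-\lambda^\flat)f^\flat B$ is weak. In addition,

$$
\frac\lambda2B^\dagger f^\flat B=2\lambda\Big(\int Vf_{\lambda^\flat}\Big)Y^\dagger Y=2g(\phi b)^\dagger(\phi b)+\text{small}.
$$

It is this cancellation that puts the full scattering length into $h$. Thus $H_D=\frac\lambda2(A+B)^\dagger A+\text{small}$.

In each product $L^\dagger L'$ that makes up $H_D$, the factor $L$ is either bounded or one of $\Xi$, $A$ and $A_\sigma$. In all cases $L(D^\dagger)^j$ is weak for $j\ge1$. For $A$ and $A_\sigma$ this follows by commuting $D^\dagger$ to the left with Eq. (21). Therefore

$$
(1-D+D^2-D^3)H_D=\frac\lambda2(A^\dagger A+B^\dagger A)+P , \tag{22}
$$

where $P$ is small and changes the number of quanta by at most 16. The two remaining terms annihilate $\Omega$. The first conserves the number of quanta and the second lowers it.

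*Many-body error.* — Assign the size $\eta_L=1$ to a tame operator $L$ and $\eta_L=\epsilon$ to a weak one. By duality, $\|\int_IL^\dagger F\,dt\|\lesssim\eta_L\|F\|_{L^2(I)}$ for every interval $I$. Time ordering costs only a logarithm:

$$
\Big\|L'(t)\int_0^tL^\dagger F\,dt'\Big\|_{L^2_t}\lesssim\eta_L\eta_{L'}\log N\,\|F\|_{L^2_t}. \tag{23}
$$

To prove this, we use the dyadic decomposition of Rademacher and Menshov. Bisect the time interval $O(\log N)$ times, down to length $N^{-4}$. At each level, the region $t'<t$ contributes rectangles with disjoint ranges of $t$ and of $t'$. Together these rectangles have norm $\lesssim\eta_L\eta_{L'}$. The remaining diagonal squares contribute at most $N^{-4}\|L\|\|L'\|\lesssim N^{-2}$.

Next, let $\zeta$ have $\nu$ quanta and solve $i\partial_t\zeta=\frac\lambda2A^\dagger A\zeta+L^\dagger F$ with $\zeta(0)=0$. If $\lambda_0$ is small, depending only on $\nu$, then

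$$
\sup_t\|\zeta\|+\eta_{L'}^{-1}\|L'\zeta\|_{L^2_t}\lesssim\eta_L(\log N)^2\|F\|_{L^2_t}. \tag{24}
$$

To see this, write $\zeta=\zeta'+\zeta''$ with $\zeta'=-i\int_0^t L^\dagger F$. By Eq. (23),

$$
\beta=\|A\zeta'\|_{L^2_t}\lesssim\eta_L\log N\,\|F\|_{L^2_t}.
$$

The function $G^{\otimes\nu}\zeta''$ solves the free $\nu$-body equation with the source

$$
\lambda\sum_{i<j}V_{ij}\,G^{\otimes\nu}(\zeta'+\zeta'')+\sum_iU(x_i)\,G^{\otimes\nu}\zeta'' .
$$

Let $\alpha(t)=\|A\zeta''\|_{L^2(0,t)}$. Equation (8) with Plancherel's theorem in time, together with Eq. (7), yields

$$
\alpha\le C'_\nu\lambda_0(\alpha+\beta)+C\int_0^t\|\zeta''\|,\qquad \|\zeta''(t)\|\le C(\alpha+\beta)+C\int_0^t\|\zeta''\| .
$$

Here $C'_\nu$ depends only on $\nu$. If $C_\nu'\lambda_0\le1/2$, Grönwall's inequality gives $\alpha\lesssim\beta$. We may then treat $\frac\lambda2A^\dagger(A\zeta)$ as a second source, and Eq. (23) proves Eq. (24).

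Now take $j_0=\lceil80/s\rceil$, and choose $\lambda_0$ so that Eq. (24) holds for all $\nu\le16j_0$. Set $\zeta_0=\Omega$, and for $1\le j\le j_0$ solve

$$
i\partial_t\zeta_j=\frac\lambda2(A^\dagger A+B^\dagger A)\zeta_j+P\zeta_{j-1},\qquad\zeta_j(0)=0 .
$$

The vector $\zeta_j$ has at most $16j$ quanta. We apply Eq. (24) to each of its components, starting from the highest, so that $B^\dagger A\zeta_j$ is always a source that has already been bounded. Induction on $j$ gives

$$
\sup_t\|\zeta_j\|+\eta_{L'}^{-1}\|L'\zeta_j\|_{L^2_t}\lesssim\epsilon^j(\log N)^{C_j}.
$$

Let $\zeta=\sum_j\zeta_j$ and $\tilde\xi=(1+D)\zeta$. Then $\tilde\xi(0)=\Omega$, because $D(0)\Omega=0$. By Eq. (22),

$$
(i\partial_t-H_I)\tilde\xi=-D^4H_D\zeta-(1+D)P\zeta_{j_0}.
$$

Since $\|H_D\|+\|P\|\lesssim N^2$ and $\epsilon^{j_0}\le N^{-4}$, the right-hand side is $O(N^{-3/2})$. The exact evolution is unitary, and therefore

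$$
\|\xi-\tilde\xi\|\lesssim N^{-3/2},\qquad\|\tilde\xi-\Omega\|\lesssim\epsilon^{1/2}=N^{-s/40}. \tag{25}
$$

This is the Gaussian approximation in (A).

To pass to atom numbers, let $\mathcal N_b=\int b^\dagger b$. The total number of atoms is conserved and Poisson distributed, so $\|\mathcal N_b\xi\|\lesssim N$. Also $\|\mathcal N_b\tilde\xi\|\lesssim1$, since $\tilde\xi$ has a bounded number of quanta. Equation (25) then gives

$$
\int dx\,\|b_x(\xi-\tilde\xi)\|^2\lesssim N^{-1/2},\qquad\int dx\,\|b_x(\xi-\Omega)\|^2\lesssim\epsilon .
$$

It follows that $\|\langle b\rangle\|_2\lesssim\epsilon^{1/2}$, and that $\langle b_y^\dagger b_x\rangle$ differs from $\mu\mu^\dagger$ by $O(\epsilon^{1/2})$ in trace norm. Number conservation gives $N'=\langle\mathcal N_b\rangle-\|\langle b\rangle\|_2^2$. Hence

$$
N'(t)=\|\mu(t)\|_2^2+O(N^{-s/40})\qquad\text{as long as }w(t)\le w_0 . \tag{26}
$$

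In case (A), $w(T)$ is bounded by Eq. (11). All claims follow from Eqs. (11), (14) and (26) and the convergence of $\phi$ and $\mu$.

In case (B), $w(T)\to\infty$. Fix any $w_0$ and stop at the first time at which $w=w_0$. Equations (14) and (26) give $\liminf_N\sup_tN'\ge c\,w_0^2$, with $c>0$ independent of $w_0$. Since $w_0$ is arbitrary, (B) follows. This completes the proof.

*Short pulses.* — The limit in Eq. (6) becomes explicit when the condensate has no time to move. By Eqs. (11) and (14), the integral term in the limiting Eq. (13) is $O(T\|g\|_{1/4})$, uniformly in the pulse shape. With units restored and $n=N|\phi_0|^2$, the limiting loss is

$$
N'(T)=4\pi\sqrt{\frac\hbar m}\;\|a\|_{1/4}^2\int dx\,n^2\;[1+O(T)] . \tag{27}
$$

For piecewise smooth pulses, the leading term is the integral of the rate equation

$$
\frac{dN_{\rm c}}{dt}=-4\sqrt{\frac{2\pi\hbar}m}\int dx\,n^2\;\,a(t)\,\frac d{dt}\int_0^t\frac{a(t')\,dt'}{\sqrt{t-t'}} .
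$$

Indeed, the causal half derivative has the symbol $(i\omega)^{1/2}$, whose real part is $|\omega|^{1/2}/\sqrt2$. This rate can have either sign, so atoms can return to the condensate.

Consider the trapezoid of Refs. [1,2], with height $a$, rise and fall time $t_r$, and hold time $t_h$. Its second derivative consists of four delta functions, and the leading term of Eq. (27) becomes

$$
\frac{32}{15}\sqrt{\frac{2\pi\hbar}m}\;a^2\int dx\,n^2\;\frac{(t_h+2t_r)^{5/2}-2(t_h+t_r)^{5/2}+t_h^{5/2}-2t_r^{5/2}}{t_r^2}. \tag{28}
$$

For $t_r\ll t_h$ the last factor is $\frac{15}4\sqrt{t_h}-2\sqrt{t_r}+O(t_r/\sqrt{t_h})$. The limit $t_r\to0$ recovers the square-root law of Ref. [5].

Equation (27) also gives the smallest loss for a prescribed area $\mathcal A=\int a\,dt$. Getoor's identity [17] states that $|\partial_t|^{1/2}(1-t^2)_+^{1/4}=\Gamma(3/2)$ for $|t|<1$. The Cauchy-Schwarz inequality then gives

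$$
\|a\|_{1/4}^2\ge\sqrt2\,\frac{\Gamma(7/4)}{\Gamma(5/4)}\,\frac{\mathcal A^2}{T^{3/2}},
$$

with equality only for $a\propto[t(T-t)]^{1/4}$.

*Discussion.* — In Ref. [2] the current $g|\phi|^2\phi$ displaces the field in the excited modes. Without a cutoff, that displacement belongs to $\langle\psi\rangle$ and is contained in Eq. (3). The atoms that lose coherence are created in pairs by the current $g\phi^2$, and Eq. (6) counts them exactly.

The threshold is not a matter of continuity. A jump has a finite norm (5) and ejects a bounded number of atoms. By contrast, take a smooth envelope times $\sum_{j\ge1}2^{-j/4}\cos 2^jt$. This pulse is continuous and obeys Eq. (2), but each octave contributes asymptotically the same amount to its squared norm. Its peak loss therefore diverges with $N$.

The loss in Eq. (28) increases with the hold time and initially decreases with the rise time. Both trends were observed in Ref. [1], and Ref. [2] needed three-body recombination to explain the first. This agreement is only qualitative, because that experiment lies outside our assumptions.

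The main restriction is $|\lambda|\le\lambda_0$, with a constant that we have not optimized. It keeps the scattering length below a fixed fraction of the range of the potential, and so excludes resonances and molecules. It does not limit the mean-field energy, since $\phi_0$ may have any amplitude, and $a$ contains the whole Born series. We have also assumed a coherent initial state, and (B) requires Eq. (2) for some $s>0$. We have not established the threshold for strong potentials.
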